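# An elementary proof of polynomial Sobolev bounds for the two-dimensional Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sohinger proved that, for $s>1$, the $H^s$ norm of a solution of the defocusing Hartree equation with integrable potential grows at most like $|t|^{s+}$ on $\mathbb T^2$ and $|t|^{4s/7+}$ on $\mathbb R^2$. We give one short, self-contained proof of both theorems. It consists of an inequality at fixed time, proved by Cauchy–Schwarz in polar coordinates, and one integration by parts in time. It gives the smaller exponents $(s-1)+$ and $\frac{s-1}2+$.

## 1. Introduction

Let $X$ be $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ or $\mathbb R^2$, and consider

$$
iu_t+\Delta u=F(u):=(V*|u|^2)u,\qquad u(0)=\Phi\in H^s(X),\qquad s>1. \tag{1}
$$

### Known results

For even, nonnegative $V\in L^1(X)$, Sohinger [10, Theorems 1.1 and 1.2] proved

$$
\|u(t)\|_{H^s}\le C_s(\Phi)(1+|t|)^{\gamma}\|\Phi\|_{H^s} \tag{2}
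$$

for every $\gamma>s$ on $\mathbb T^2$ and every $\gamma>4s/7$ on $\mathbb R^2$. Here $C_s$ is continuous on $H^1$. His proof combines the upside-down $I$-method, a resonant decomposition, local theory in $X^{s,b}$ spaces, and linear, bilinear and angularly refined Strichartz estimates. These are the best bounds we know of in the literature for this class of potentials. The recent extension to fractional dispersion by Kapetanios, Rodrigo and Sohinger [7] uses the same framework, and gives $2s/3+$ for (1) on $\mathbb R^2$.

More is known for the cubic equation, $V=\delta$.

- Polynomial bounds go back to Bourgain [1], Staffilani [11], Colliander–Delort–Kenig–Staffilani [4] and Zhong [14].
- The simplest earlier argument we know is that of Planchon, Tzvetkov and Visciglia [8]. It gives the exponent $(s-1)+$ on $\mathbb T^2$ for integer $s$, using modified energies and the periodic $L^4$ Strichartz estimate.
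- On $\mathbb R\times\mathbb T$, Takaoka [12] obtained $\frac{s-1}2+$ by the $I$-method and the angular refinement of [5].
- On $\mathbb R^2$, Dodson's scattering theorem [6] gives a uniform bound. On $\mathbb T^2$, a recent preprint of Chen [3] constructs solutions whose $H^s$ norm tends to infinity.

### The result

Put $\kappa=1$ if $X=\mathbb T^2$ and $\kappa=2$ if $X=\mathbb R^2$.

**Theorem.** *Let $V$ be an even, nonnegative, finite measure on $X$. Let $s>1$ be real and let $\gamma>(s-1)/\kappa$. For every $\Phi\in H^s(X)$, equation (1) has a unique solution $u\in C(\mathbb R;H^s)$, and for all $t\in\mathbb R$,*

$$
\|u(t)\|_{H^s}\le 2\|\Phi\|_{H^s}+C\,\|\Phi\|_{H^1}\big(1+\|\Phi\|_{H^1}\big)^{20\gamma+1}(1+|t|)^\gamma .
$$

*The constant $C$ depends only on $s$, $\gamma$ and the total mass of $V$.*

Since $\|\Phi\|_{H^1}\le\|\Phi\|_{H^s}$, this gives (2) with

$$
C_s(\Phi)=2+C(1+\|\Phi\|_{H^1})^{20\gamma+1},
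$$

which is continuous on $H^1$. The values $\gamma=s$ on $\mathbb T^2$ and $\gamma=4s/7$ on $\mathbb R^2$ are admissible. The Theorem therefore contains both main theorems of [10], as well as the corollary there for $V=\delta$.

### What is new

The main contribution is the proof. It uses no Strichartz estimate, space-time function space, dyadic decomposition, lattice point count, approximation by smooth solutions, or iteration of a local bound. All real $s>1$ are treated at once. The only step specific to the torus is to replace lattice points by small discs. For general $V\in L^1$ and real $s$, the improved exponents also appear to be new, although they are the ones suggested by [5, 8, 12].

Several ideas have antecedents. Lemma 1 is a continuous form of the angular estimates for nearly orthogonal frequencies in [13, §10] and [5, Lemma 8.2]. The weight in Lemma 2 is a variant of the upside-down $I$-multiplier used in [10]. Integration by parts in time is a normal form transformation in the sense of Shatah [9]. As in Brezis–Gallouet [2], we use that $H^1$ almost controls $L^\infty$ in two dimensions. No result of these papers is used below.

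## 2. Notation

Fix $0<\varepsilon<\min\{s-1,\frac1{12}\}$ so small that

$$
\gamma(\kappa-12\varepsilon)\ge s-1. \tag{3}
$$

Implicit constants depend only on $s,\gamma,\varepsilon$ and the mass of $V$.

Let $G$ be the frequency space: $\mathbb Z^2$ with counting measure, or $\mathbb R^2$ with Lebesgue measure. Set

$$
\hat u(\xi)=\frac1{2\pi}\int_Xu(x)e^{-ix\cdot\xi}\,dx,\qquad
\langle\xi\rangle=(1+|\xi|^2)^{1/2},\qquad
\|g\|_{(r)}=\|\langle\xi\rangle^rg\|_{L^2(G)} .
$$

Then $\|u\|_{H^r}=\|\hat u\|_{(r)}$, and $\|g\|_{L^1}\lesssim\|g\|_{(1+\varepsilon)}$ by Cauchy–Schwarz.

To $(\xi,p,q)\in G^3$ we attach the parallelogram with vertices

$$
\xi_0=\xi,\qquad \xi_1=\xi+p,\qquad \xi_2=\xi+q,\qquad \xi_3=\xi+p+q .
$$

We write $d\mu=d\xi\,dp\,dq$, $g_j=g(\xi_j)$, $n_j=\langle\xi_j\rangle$ and $N=\max_jn_j$. For a real weight $m$ on $G$, put

$$
\sigma_m=m_0-m_1-m_2+m_3,\qquad \Omega=n_0^2-n_1^2-n_2^2+n_3^2=2\,p\cdot q .
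$$

Any three vertices can serve as the variables of integration. The relabellings $(01)(23)$, $(02)(13)$ and $(12)$ of the vertices preserve $\mu$, $|\sigma_m|$ and $|\Omega|$.

Since $\xi_0+\xi_3=\xi_1+\xi_2$, each $n_j$ is at most the sum of the other three. Hence $N^{2s}\lesssim\sum_{j<k}n_j^sn_k^s$. In the term $(j,k)$, fix the other two vertices and apply Cauchy–Schwarz. This gives, for $g\ge0$,

$$
\int N^{2s}g_0g_1g_2g_3\,d\mu\lesssim\|g\|_{L^1}^2\|g\|_{(s)}^2 . \tag{4}
$$

For $u\in H^s$, put $a=\hat u$ and $b=\widehat{F(u)}$. Then

$$
b(\xi)=\iint v(p)\,a_1a_2\overline{a_3}\,dp\,dq,\qquad v(p)=\frac1{4\pi^2}\int_Xe^{ip\cdot x}\,dV(x). \tag{5}
$$

The function $v$ is real, even and bounded. From $n_0^r\lesssim n_1^r+n_2^r+n_3^r$ and Young's inequality,

$$
\|b\|_{(r)}\lesssim\|a\|_{L^1}^2\|a\|_{(r)}\qquad(0\le r\le s). \tag{6}
$$

## 3. Two inequalities at fixed time

**Lemma 1.** *Let*

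$$
k_\kappa(p,q)=\frac{|p|^{1/2}|q|^{1/2}}{\langle p\cdot q\rangle\,(1+|p|+|q|)^{2-\kappa+2\varepsilon}} .
$$

*For nonnegative $f,g,h\in L^2(G)$,*

$$
\iint_{G^2} k_\kappa(p,q)f(p)g(q)h(p+q)\,dp\,dq\lesssim\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^2}.
$$

*Proof for the plane.* Write $p=re^{i\theta}$ and $q=\rho e^{i(\theta+\phi)}$. Since $\langle p\cdot q\rangle\ge|p\cdot q|^{1-\varepsilon}$ and $(1+r+\rho)^{2\varepsilon}\ge(r\rho)^\varepsilon$, we have

$$
k_2(p,q)\le(r\rho)^{-1/2}|\cos\phi|^{\varepsilon-1}.
$$

So the integral is at most

$$
\int_0^{2\pi}\!\!\int_0^{2\pi}|\cos\phi|^{\varepsilon-1}
\left[\int_0^\infty\!\!\int_0^\infty \sqrt r\,f(p)\,\sqrt\rho\,g(q)\,h(p+q)\,dr\,d\rho\right]d\theta\,d\phi .
$$

For fixed $\theta,\phi$, the linear map $(r,\rho)\mapsto p+q$ has Jacobian $|\sin\phi|$. By Cauchy–Schwarz in $(r,\rho)$, the bracket is at most

$$
A(\theta)B(\theta+\phi)\,|\sin\phi|^{-1/2}\|h\|_{L^2},
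$$

where $A(\theta)^2=\int_0^\infty f(re^{i\theta})^2r\,dr$ and $B(\theta)^2=\int_0^\infty g(re^{i\theta})^2r\,dr$. By Cauchy–Schwarz in $\theta$,

$$
\int_0^{2\pi} A(\theta)B(\theta+\phi)\,d\theta\le\|f\|_{L^2}\|g\|_{L^2}.
$$

Finally, $|\cos\phi|^{\varepsilon-1}|\sin\phi|^{-1/2}$ is integrable on $[0,2\pi]$.

*Proof for the lattice.* Extend $f,g,h$ to $\mathbb R^2$ by making them constant on the open disc of radius $\frac12$ about each lattice point, and zero elsewhere. This multiplies their $L^2$ norms by a fixed constant. Let $p,q\in\mathbb Z^2$, $|p'-p|<\frac14$ and $|q'-q|<\frac14$. Then

$$
f(p')g(q')h(p'+q')=f(p)g(q)h(p+q).
$$

With $w=1+|p|+|q|$, we also have

$$
|p|\le2|p'|,\qquad |q|\le2|q'|,\qquad 1+|p'|+|q'|\le2w,
$$

$$
\langle p'\cdot q'\rangle\le\langle p\cdot q\rangle+w\le2w\langle p\cdot q\rangle .
$$

Hence $k_1(p,q)\le8k_2(p',q')$. Average over $p',q'$, sum over $p,q$, and apply the planar case. ∎

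**Lemma 2.** *Let $L\ge1$ and $m(\xi)=\max\{\langle\xi\rangle^{2s}-L^{2s},0\}$. For $g\ge0$,*

$$
\int\frac{|\sigma_m|}{\langle\Omega\rangle}\,g_0g_1g_2g_3\,d\mu\lesssim L^{2\varepsilon-\kappa}\,\|g\|_{(1+\varepsilon)}^2\|g\|_{(s)}^2 .
$$

*Proof.* By relabelling, at the cost of a factor $8$, we may restrict to the region where $n_0=\min_jn_j$ and $n_1\le n_2$. We may also assume $N>L$, since otherwise $\sigma_m=0$. Put

$$
x=n_3^2-n_2^2,\qquad y=n_1^2-n_0^2\ge0,\qquad\text{so that}\quad\Omega=x-y .
$$

The function $z\mapsto\max\{z^s-L^{2s},0\}$ is Lipschitz on $[1,N^2]$ with constant $sN^{2s-2}$. Therefore

$$
|\sigma_m|\le|m_3-m_2|+|m_1-m_0|\le sN^{2s-2}(|x|+y).
$$

If $x\le0$, then $|x|+y=|\Omega|$.

If $x>0$, then $|x|+y\le|\Omega|+2y$ and $N=n_3\le3n_2$. Since $\langle\cdot\rangle$ is $1$-Lipschitz, we have both $n_1-n_0\le|p|$ and $n_1-n_0\le n_2-n_0\le|q|$. Thus $y\le2n_1|p|^{1/2}|q|^{1/2}$. As $1+|p|+|q|\le5N$, this gives

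$$
\frac y{\langle\Omega\rangle}\lesssim n_1N^{2-\kappa+2\varepsilon}k_\kappa(p,q).
$$

In both cases, using $N^{-2}\le N^{2\varepsilon-\kappa}\le L^{2\varepsilon-\kappa}$, we obtain

$$
\frac{|\sigma_m|}{\langle\Omega\rangle}\lesssim L^{2\varepsilon-\kappa}\Big(N^{2s}+k_\kappa(p,q)\,n_1n_2^sn_3^s\Big).
$$

The first term is handled by (4). For the second, fix $\xi$ and apply Lemma 1 to the translates by $\xi$ of $\langle\cdot\rangle g$, $\langle\cdot\rangle^sg$ and $\langle\cdot\rangle^sg$. Integrating the result against $g(\xi)\,d\xi$ gives

$$
\int k_\kappa(p,q)\,n_1n_2^sn_3^s\,g_0g_1g_2g_3\,d\mu\lesssim\|g\|_{L^1}\|g\|_{(1)}\|g\|_{(s)}^2 .
$$

Both $\|g\|_{L^1}$ and $\|g\|_{(1)}$ are $\lesssim\|g\|_{(1+\varepsilon)}$. ∎

## 4. Proof of the Theorem

The argument for (6), applied to differences, shows that $F$ is Lipschitz on bounded subsets of $H^s$. The contraction principle for Duhamel's formula then gives a unique maximal solution, continuous in $H^s$, which continues as long as its $H^s$ norm stays bounded. Also, $\overline{u(-t)}$ solves the same equation. It therefore suffices to prove the stated bound for a solution $u\in C([0,T];H^s)$ with $\Phi\ne0$.

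### Step 1. Two identities

Let $a(t)=\widehat{u(t)}$ and $b(t)=\widehat{F(u(t))}$, and put

$$
g=|a|+|b|,\qquad P=\overline{a_0}\,a_1a_2\,\overline{a_3}.
$$

Duhamel's formula reads

$$
e^{it|\xi|^2}a(t)=a(0)-i\int_0^te^{i\tau|\xi|^2}b(\tau)\,d\tau,
$$

and the integrand is continuous in the norm $\|\cdot\|_{(s)}$. Hence, for any real weight $m=O(\langle\xi\rangle^{2s})$, formula (5) gives

$$
\frac d{dt}\int m|a|^2\,d\xi
=2\int m_0\,v(p)\operatorname{Im}P\,d\mu
=\frac12\int\sigma_m\,v(p)\operatorname{Im}P\,d\mu . \tag{7}
$$

The last equality holds because the relabellings $(01)(23)$ and $(02)(13)$ preserve $v(p)$ and conjugate $P$.

By Duhamel's formula and Fubini's theorem, we may also take $a(\cdot,\xi)$ to be absolutely continuous, with $\partial_ta=-i|\xi|^2a-ib$, for almost every $\xi$. Consequently,

$$
\partial_tP=i\Omega P+R,\qquad |P|+|R|\le g_0g_1g_2g_3. \tag{8}
$$

Here $R$ is the sum of the four terms obtained from $P$ by replacing one occurrence of $a$ by $-ib$.

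By (4) and (6), $\int N^{2s}g_0g_1g_2g_3\,d\mu$ is bounded on $[0,T]$. This justifies the symmetrization in (7) and every exchange of integrals below.

### Step 2. The $H^1$ bound

Conservation of mass and energy is classical, and it follows at once from (7) and (8). Taking $m=1$ shows that $\|u\|_{L^2}$ is constant. For the energy, let

$$
U(u)=\int_X(V*|u|^2)|u|^2\,dx=\int v(p)P\,d\mu .
$$

Take $m=|\xi|^2$, so that $\sigma_m\operatorname{Im}P=\Omega\operatorname{Im}P=\operatorname{Re}(R-\partial_tP)$. Then

$$
\frac d{dt}\Big(\|\nabla u\|_{L^2}^2+\tfrac12U(u)\Big)
=\frac12\operatorname{Re}\int v(p)R\,d\mu
=\frac12\,\frac d{d\lambda}\Big|_{\lambda=0}U\big(u-i\lambda F(u)\big).
$$

This vanishes, because $|u-i\lambda F(u)|^2=\big(1+\lambda^2(V*|u|^2)^2\big)|u|^2$ is even in $\lambda\in\mathbb R$. Since $0\le U(u)\lesssim\|u\|_{L^4}^4\lesssim\|u\|_{H^1}^4$, we conclude that

$$
K:=\max_{[0,T]}\|u\|_{H^1}\lesssim\|\Phi\|_{H^1}\big(1+\|\Phi\|_{H^1}\big). \tag{9}
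$$

### Step 3. Integration by parts in time

Let $Y=\max_{[0,T]}\|u\|_{H^s}$. If $Y\le2\max\{K,\|\Phi\|_{H^s}\}$, the desired bound follows from (9). Otherwise define $L>1$ by

$$
Y=2KL^{s-1},
$$

and let $m$ be the weight of Lemma 2.

By (8), $(1+i\Omega)P=\partial_tP+P-R$. Hence, for $0\le t\le T$,

$$
\left|\int_0^tP\,d\tau\right|\le\frac1{\langle\Omega\rangle}\left(|P(t)|+|P(0)|+\int_0^t\big(|P|+|R|\big)\,d\tau\right).
$$

Integrate (7) in time, insert this bound, and apply (8) and Lemma 2. We get

$$
\int m|a(t)|^2\,d\xi\le\|\Phi\|_{H^s}^2+C(1+T)L^{2\varepsilon-\kappa}\sup_{[0,T]}\|g\|_{(1+\varepsilon)}^2\|g\|_{(s)}^2 . \tag{10}
$$

### Step 4. Conclusion

By Hölder's inequality,

$$
\|a\|_{(1+\varepsilon)}\le K(Y/K)^{\varepsilon/(s-1)}\le2KL^\varepsilon .
$$

So (6) gives $\|g\|_{(r)}\lesssim(1+K)^2L^{2\varepsilon}\|a\|_{(r)}$ for $0\le r\le s$. Therefore

$$
\|g\|_{(1+\varepsilon)}^2\|g\|_{(s)}^2\lesssim(1+K)^{10}L^{10\varepsilon}Y^2 . \tag{11}
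$$

Moreover $\langle\xi\rangle^{2s}\le m(\xi)+L^{2s-2}\langle\xi\rangle^2$. Together with (10) and (11), this yields

$$
Y^2\le\|\Phi\|_{H^s}^2+L^{2s-2}K^2+C(1+K)^{10}(1+T)L^{12\varepsilon-\kappa}\,Y^2 .
$$

Each of the first two terms on the right is at most $Y^2/4$. It follows that

$$
L^{\kappa-12\varepsilon}\lesssim(1+K)^{10}(1+T).
$$

By (3) and (9),

$$
Y=2KL^{s-1}\lesssim K(1+K)^{10\gamma}(1+T)^\gamma\lesssim\|\Phi\|_{H^1}\big(1+\|\Phi\|_{H^1}\big)^{20\gamma+1}(1+T)^\gamma .
$$

This proves the bound, and with it global existence. ∎

**Remark.** The Theorem holds with $\kappa=1$ on every flat two-dimensional torus, rational or irrational, with $C$ depending also on the torus. In Lemma 1, replace the radii $\frac12$ and $\frac14$ by $\frac\ell2$ and $\frac\ell4$, where $0<\ell\le1$ is a lower bound for the lengths of the nonzero vectors of the dual lattice. Apart from the normalization of the Fourier transform, nothing else changes.
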